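\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}

\title{Optimality of the DEJMPS purification protocol for two noisy entangled pairs, an exact analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entanglement purification usually proceeds by turning two noisy pairs into one better pair, most often with the DEJMPS protocol. This protocol is known to be optimal for two copies of a Bell-diagonal state of rank at most three. The full-rank case, which includes Werner states, has remained open. We prove that for any two entangled two-qubit states, identical or not, no protocol based on local operations and classical communication gives a higher fidelity than local filtering followed by either one DEJMPS round or keeping the better pair. For two copies of any entangled Bell-diagonal state we also determine the optimal fidelity at every yield. For photon pairs under amplitude damping ($\gamma$) and dephasing ($p$), this gives the largest possible two-pair fidelity gain $\Delta F(\gamma,p)$ in closed form. It strictly exceeds the gain of plain DEJMPS whenever $\gamma>0$ and the pairs are entangled. Where damping dominates, we also find the largest yield compatible with this gain. The proofs are analytic and rest on quadratic identities for product Kraus operators.
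\end{abstract}

\section{Introduction}

Photon pairs distributed over a quantum network arrive with reduced fidelity, and purification is the standard way to restore it \cite{Bennett1996,BDSW1996,Dur1999}. Its elementary step consumes two pairs and returns one with some success probability, called the yield. The usual choice for this step is the DEJMPS protocol \cite{Deutsch1996}. Skarlatos and Konofaos \cite{Skarlatos2025} estimated its fidelity gain and yield loss under combined amplitude damping and dephasing by Monte Carlo sampling on a grid of noise parameters. Such maps describe one circuit. They leave open how well the same two pairs could be purified by arbitrary local operations and classical communication (LOCC).

The closest earlier result on this question is due to Rozp\k{e}dek et al.\ \cite{Rozpedek2018}. They relaxed LOCC to operations with positive partial transpose (PPT) and proved that DEJMPS is optimal for two copies of a Bell-diagonal state of rank at most three. At full rank their PPT bound lies above the DEJMPS value. Ruan, Dai and Win found the optimal two-copy fidelity for channels with two Kraus operators \cite{Ruan2018}. Other studies optimize over bilocal Clifford circuits \cite{Dehaene2003,Jansen2022}, search numerically over local gates \cite{Preti2022,Zhao2021}, or design schemes for damping and dephasing \cite{Siddhu2024}. Recent work still describes the optimality of DEJMPS as supported by strong evidence \cite{Zang2026a}, and we know of no proof even for Werner states.

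In this work we optimize over all LOCC protocols, and in fact over all separable ones. We obtain:
\begin{itemize}
  \item The highest fidelity that can be reached from any two entangled two-qubit states (Theorem~\ref{thm:fid}),
  \item The complete fidelity--yield frontier for two copies of any entangled Bell-diagonal state (Theorem~\ref{thm:front}),
  \item The optimal fidelity over the whole damping--dephasing plane, with an explicit protocol, and the optimal yield at that fidelity in the damping-dominated region (Theorem~\ref{thm:noise}).
\end{itemize}

Several ingredients are borrowed. The filtering normal form is from \cite{Kent1999,Verstraete2001}, and filtering before a recurrence step goes back to \cite{Horodecki1997}. The interpolation between protocols that attains our frontier appears in \cite{Rozpedek2018}. Counting singlets in two copies of a vector is familiar from shadow enumerators \cite{Rains1999}, and antisymmetry is used to go beyond the PPT criterion in \cite{Breuer2006,Hall2006}. The new steps are the inequalities of Lemmas~\ref{lem:H} and~\ref{lem:K} and the converse bounds derived from them.

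\section{Review of the DEJMPS Protocol}

\subsection{Input state}
Let $\sigma_0=I$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The Bell states are $\ket{\Phi_j}=(\sigma_j\otimes I)(\ket{00}+\ket{11})/\sqrt2$, with projectors $\Phi_j$. The fidelity of a state $\rho$ is $\tr(\rho\Phi_0)$. A Bell-diagonal state has the form $\rho_\lambda=\sum_j\lambda_j\Phi_j$. We use the standard facts that separable states have fidelity at most $1/2$ and that $\rho_\lambda$ is separable exactly when no weight exceeds $1/2$ \cite{BDSW1996,Horodecki1996}.

\subsection{Local pre-rotations}
Local unitaries realize every permutation of the four Bell projectors \cite{Dehaene2003}. We therefore order the weights of the two input pairs $\rho_\lambda$ and $\rho_\mu$ as
\[
\lambda_0\ge\lambda_1\ge\lambda_2\ge\lambda_3,\qquad \mu_0\ge\mu_1\ge\mu_2\ge\mu_3 .
\]

\subsection{CNOT gates \& measurement}
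Alice and Bob each apply a CNOT from the first pair to the second and measure the second pair in the computational basis. They keep the first pair when their results agree. The yield and output fidelity are \cite{Deutsch1996}
\begin{equation}
Y_D=(\lambda_0+\lambda_3)(\mu_0+\mu_3)+(\lambda_1+\lambda_2)(\mu_1+\mu_2),
\qquad
F_D=\frac{\lambda_0\mu_0+\lambda_3\mu_3}{Y_D}.
\label{eq:dejmps}
\end{equation}
For inputs that are not Bell-diagonal, the same formulas hold with the diagonal entries in the Bell basis. We call this protocol \emph{plain} DEJMPS.

\subsection{Local filtering}
\label{sec:filter}
For a two-qubit state $\rho$, put $\tilde\rho=(\sigma_2\otimes\sigma_2)\rho^*(\sigma_2\otimes\sigma_2)$. Let $\ell_0\ge\dots\ge\ell_3$ be the square roots of the eigenvalues of $\rho\tilde\rho$. The state is entangled exactly when $\ell_0>\ell_1+\ell_2+\ell_3$ \cite{Wootters1998}. In that case we call $\lambda_j=\ell_j/\sum_k\ell_k$ its \emph{normal-form weights}, and $\lambda_0>1/2$.

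Local filters bring $\rho$ arbitrarily close to $\rho_\lambda$. If $\rho$ has full rank, invertible filters bring it exactly to $\rho_\lambda$ \cite{Kent1999,Verstraete2001}. We recall the reason. The $\ell_j$ are constant on the orbit $(A\otimes B)\rho(A\otimes B)^\dagger$ with $\det A=\det B=1$, and hence on its closure. An operator of least trace in the closure has marginals proportional to $I$, by stationarity. It is therefore Bell-diagonal up to local unitaries \cite{Horodecki1996}, and its weights are the $\ell_j$. At full rank the trace is at least a positive multiple of $\|A\|_2^2\|B\|_2^2$, so the minimum is attained on the orbit.

\section{Analytical Setup}

A \emph{protocol} is an instrument on the two pairs whose Kraus operators are products $K\otimes L$, with $K$ acting on Alice's two qubits and $L$ on Bob's. Some outcomes are accepted, and for these $K$ and $L$ are $2\times4$ matrices. The yield $Y>0$ is the probability of acceptance, and $F$ is the fidelity conditioned on acceptance. This class contains all LOCC protocols, with any local ancillas and any number of rounds. Every protocol that we construct is LOCC.

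For an accepted Kraus operator,
\begin{equation}
\bra{\Phi_i}(K\otimes L)\ket{\Phi_j}\ket{\Phi_k}
=\frac{1}{2\sqrt2}\tr\!\big[\sigma_iK(\sigma_j\otimes\sigma_k)L^T\big].
\label{eq:amp}
\end{equation}
Up to a sign when $i=2$, this equals
\[
x_{ijk}=a^T(\sigma_i\otimes\sigma_j\otimes\sigma_k)\,b ,
\]
where $a,b\in\mathbb C^8$ list the entries of $K/(2\sqrt2)$ and of $L$. Define
\[
g_{jk}=\sum|x_{0jk}|^2,\qquad e_{jk}=\sum\sum_{i=1}^3|x_{ijk}|^2,\qquad d_{jk}=e_{jk}-g_{jk},
\]
where the unlabelled sums run over accepted Kraus operators. Thus $g_{jk}$ and $e_{jk}$ are the probabilities that the input $\Phi_j\otimes\Phi_k$ is accepted with a good and with an erroneous output. On $\rho_\lambda\otimes\rho_\mu$,
\begin{equation}
YF=\sum_{j,k}\lambda_j\mu_kg_{jk},\qquad Y(1-F)=\sum_{j,k}\lambda_j\mu_ke_{jk}.
\label{eq:YF}
\end{equation}
The next three lemmas hold for every protocol. They are linear and homogeneous in $g$ and $e$, so it suffices to prove them for a single product operator.

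\subsection{Separable inputs}

\begin{lemma}\label{lem:sep}
For $j,k\in\{1,2,3\}$, we have $P_{jk}:=d_{00}+d_{j0}+d_{0k}+d_{jk}\ge0$.
\end{lemma}

\begin{proof}
The input $(\Phi_0+\Phi_j)\otimes(\Phi_0+\Phi_k)$ is separable. Its output is then separable and has fidelity at most $1/2$.
\end{proof}

\subsection{Quadratic identities}

Products of two amplitudes, taken without complex conjugation, are values of the functional
\[
\langle O\rangle=(a\otimes a)^TO\,(b\otimes b).
\]
We group the six qubits into three sites $0,1,2$, each holding the two copies of one qubit. On a site, let $\ket{\psi_0}$ be the singlet and let $\ket{\psi_k}=(\sigma_k\otimes I)\ket{\psi_0}$, $k=1,2,3$, be the triplet states. For $i,i'\ge1$ put $Q_{ii'}=\frac12(\sigma_i\otimes\sigma_{i'}+\sigma_{i'}\otimes\sigma_i)$. The Pauli algebra and $(I\otimes\sigma_k)\ket{\psi_0}=-\ket{\psi_k}$ give
\begin{equation}
Q_{ii'}\ket{\psi_0}=-\delta_{ii'}\ket{\psi_0},\qquad
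Q_{ii'}\ket{\psi_k}=\delta_{ii'}\ket{\psi_k}-\delta_{ik}\ket{\psi_{i'}}-\delta_{i'k}\ket{\psi_i}.
\label{eq:Q}
\end{equation}
In particular $\sum_{i\ge1}\sigma_i\otimes\sigma_i=1-4S$, where $S$ is the singlet projector. We write $S_l$ for this projector on site $l$. The vector $b\otimes b$ is symmetric under exchange of the copies, so each of its components has an even number of singlets. Hence, when acting on $b\otimes b$,
\begin{equation}
S_0=S_0S_1+S_0S_2,\qquad S_1=S_0S_1+S_1S_2 .
\label{eq:even}
\end{equation}

\begin{lemma}\label{lem:H}
Let $h_1,h_2,h_3\ge0$ and $h=h_1+h_2+h_3$. Then
\[
h\,g_{00}\le\sum_{j\ge1}h_j(e_{j0}+e_{0j})+\sum_{k,l\ge1}|h-h_k-h_l|\,g_{kl}.
\]
\end{lemma}

\begin{proof}
Fix $j\ge1$. We claim that
\begin{equation}
x_{000}^2=\sum_{i\ge1}\big(x_{ij0}^2+x_{i0j}^2\big)+\sum_{k,l\notin\{0,j\}}x_{0kl}^2-x_{0jj}^2 .
\label{eq:H}
\end{equation}
Let $J=\ket{\psi_j}\bra{\psi_j}$. By \eqref{eq:Q}, $\sigma_j\otimes\sigma_j=1-2S-2J$ and $\sum_{k\notin\{0,j\}}\sigma_k\otimes\sigma_k=2(J-S)$. The right side of \eqref{eq:H} is therefore $\langle O\rangle$, where
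\begin{align*}
O&=2(1-4S_0)(1-S_1-J_1-S_2-J_2)+4(J_1-S_1)(J_2-S_2)\\
&\qquad-(1-2S_1-2J_1)(1-2S_2-2J_2)\\
&=1-8S_0(1-S_1-S_2)+8J_1(S_0-S_2)+8J_2(S_0-S_1).
\end{align*}
The last three terms annihilate every vector with an even number of singlets. So $\langle O\rangle=\langle1\rangle=x_{000}^2$, as claimed.

Now multiply \eqref{eq:H} by $h_j$ and sum over $j$. The coefficient of $x_{0kl}^2$ is $h-h_k-h_l$, both for $k\ne l$ and for $k=l$. The triangle inequality completes the proof.
\end{proof}

\subsection{Errors on a single pair}

The next lemma shows that a protocol which handles perfect inputs well must let some single-pair errors through. Below, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Frobenius norms.

\begin{lemma}\label{lem:K}
Let $U=\sum_{j\ge1}e_{j0}$, $V=\sum_{k\ge1}e_{0k}$ and $\Gamma=g_{00}-2e_{00}$. Then
\[
U+V\ge2\Gamma,\qquad U+2V\ge3\Gamma,\qquad e_{j0}+V\ge\Gamma\quad(j=1,2,3).
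\]
\end{lemma}

\begin{proof}
With $i,j,k\in\{1,2,3\}$, form the matrices $T=(x_{ij0})$ and $T'=(x_{i0k})$, the vector $r=(x_{i00})$ and the scalar $\tau=x_{000}$. Put
\[
Z=TT^T-rr^T,\qquad Z'=T'T'^T-rr^T,\qquad \Theta=\tau^2-r^Tr .
\]
Then
\begin{equation}
\|Z\|_1\le U+e_{00},\qquad \|Z'\|_1\le V+e_{00},\qquad |\Theta|\ge g_{00}-e_{00}.
\label{eq:norms}
\end{equation}

\emph{Step 1: the structure of $Z$ and $Z'$.} By \eqref{eq:Q} and \eqref{eq:even}, with $Q_{ii'}$ on site $0$,
\[
Z_{ii'}=\langle Q_{ii'}(1-4S_1)\rangle-\langle Q_{ii'}\rangle
=4\delta_{ii'}\langle S_0S_1\rangle-4\langle Q_{ii'}S_1S_2\rangle .
\]
The projector $S_1S_2$ has rank one on sites $1,2$. Contracting those sites with singlets turns $(a\otimes a)^T$ and $b\otimes b$ into triplet vectors $\sum_ku_k\bra{\psi_k}$ and $\sum_kv_k\ket{\psi_k}$ on site $0$. So \eqref{eq:Q} gives
\[
\langle Q_{ii'}S_1S_2\rangle=\delta_{ii'}u^Tv-u_iv_{i'}-v_iu_{i'} .
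\]
The same calculation applies to $Z'$, with the same $u$ and $v$. Thus
\[
Z=N+sI,\qquad Z'=N+s'I,\qquad N=4(uv^T+vu^T),
\]
where $s=4\langle S_0S_1\rangle-4u^Tv$ and $s'=4\langle S_0S_2\rangle-4u^Tv$. The matrix $N$ has rank at most two, so its eigenvalues can be written as $\nu_1,\nu_2$ and $\nu_3=0$. Since $\Theta=4\langle S_0\rangle$ and $\tr N=8u^Tv$, Eq.~\eqref{eq:even} gives
\[
\Theta=s+s'+\nu_1+\nu_2 .
\]

\emph{Step 2: the first two inequalities.} The eigenvalues $z_i=\nu_i+s$ of $Z$ and $z_i'=\nu_i+s'$ of $Z'$ satisfy
\[
2\Theta=z_1+z_2+z_1'+z_2',\qquad 3\Theta=z_1+z_2+z_3+2z_1'+2z_2'-z_3' .
\]
The moduli of the eigenvalues of a matrix sum to at most its trace norm. Hence $2|\Theta|\le\|Z\|_1+\|Z'\|_1$ and $3|\Theta|\le\|Z\|_1+2\|Z'\|_1$. Both claims now follow from \eqref{eq:norms}.

\emph{Step 3: the third inequality.} Every matrix $M=\phi\chi^\dagger$ satisfies
\begin{equation}
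\|(\tr M)I-M\|\le\|M\|_1 .
\label{eq:rankone}
\end{equation}
Indeed, on a plane containing $\phi$ and $\chi$ this operator is the $2\times2$ adjugate of $M$, which has the same singular values as $M$. On the orthogonal complement it is the scalar $\tr M$.

Let $B=(\tr Z'-s')I-Z'$. We claim that $\|B\|\le\|Z'\|_1$. By the singular value decomposition, $Z'=X_1X_2^\dagger$ with $\|X_1\|_2^2=\|X_2\|_2^2=\|Z'\|_1$. Choose $f\ne0$ with $f^\dagger Z'=s'f^\dagger$. Multiplying $X_1$ and $X_2$ on the right by a common unitary, we may assume that the last two columns of $X_1$ are orthogonal to $f$. Let $\phi_k$ and $\chi_k$ be the columns of $X_1$ and $X_2$, and put $M_k=\phi_k\chi_k^\dagger$. Then $Z'=\sum_kM_k$, and $\sum_k\|M_k\|_1\le\|Z'\|_1$ by the Cauchy--Schwarz inequality. Moreover,
\[
s'f^\dagger\phi_1=f^\dagger Z'\phi_1=(f^\dagger\phi_1)\tr M_1 .
\]
If $f^\dagger\phi_1\neq0$, then $s'=\tr M_1$. Otherwise $f^\dagger Z'=0$ and $s'=0$. In either case $B$ is a sum of three terms, the $k$th being $(\tr M_k)I-M_k$ or $-M_k$. The claim follows from \eqref{eq:rankone}.

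By Step 1, $B=\Theta I-Z$, so $\tau^2I-TT^T=B+[(r^Tr)I-rr^T]$. Equations \eqref{eq:norms} and \eqref{eq:rankone} give
\[
\|\tau^2I-TT^T\|\le V+2e_{00}.
\]
Let $T_k$ be the columns of $T$. Choose a unit vector $\xi$ with $T_k^T\xi=0$ for both $k\ne j$. Then $\|TT^T\xi\|\le\|T_j\|^2=e_{j0}$, and so $g_{00}=\|\tau^2\xi\|\le e_{j0}+V+2e_{00}$.
\end{proof}

\section{Results and Analysis}

\subsection{Optimal Fidelity}

\begin{theorem}\label{thm:fid}
Let $\rho$ and $\rho'$ be entangled two-qubit states with normal-form weights $\lambda$ and $\mu$. The supremum of $F$ over all protocols acting on $\rho\otimes\rho'$ is
\[
F^\star=\max\{\lambda_0,\ \mu_0,\ F_D\},
\]
with $F_D$ as in \eqref{eq:dejmps}. If $\lambda_0=\mu_0$, then $F^\star=F_D$. The supremum is approached by local filtering followed by one DEJMPS round or by keeping one pair. It is attained when each state is Bell-diagonal or of full rank.
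\end{theorem}

\begin{proof}
Achievability follows from Section~\ref{sec:filter} and \eqref{eq:dejmps}. We first prove the upper bound for Bell-diagonal inputs.

It is convenient to work with the error odds $(1-F)/F$. Put $n_j=\lambda_j/\lambda_0$ and $m_k=\mu_k/\mu_0$. The two inputs have odds $n=n_1+n_2+n_3<1$ and $m=m_1+m_2+m_3<1$, with $n_3\le n/3$ and $m_3\le m/3$. The DEJMPS output has odds
\[
R=\frac{n_3+m_3+(n-n_3)(m-m_3)}{1+n_3m_3}.
\]
This can be rewritten as
\begin{equation}
R-nm=\alpha+\beta+\zeta,\qquad
\alpha=n_3(1-m),\quad\beta=m_3(1-n),\quad\zeta=(1-R)n_3m_3 .
\label{eq:R}
\end{equation}
When $n=m$,
\begin{equation}
(1+n_3m_3)(n-R)=(1-n)(n-n_3-m_3-n_3m_3)\ge0,
\label{eq:equal}
\end{equation}
with strict inequality if $n>0$. So $F_D\ge\lambda_0$ whenever $\lambda_0=\mu_0$. We must show that every protocol has odds at least $\min\{n,m,R\}$.

\emph{Case 1: $R\le\min\{n,m\}$.} By \eqref{eq:YF} and Lemma~\ref{lem:sep}, it suffices to prove that
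\[
\Lambda:=\sum_{j,k\ge0}n_jm_k(e_{jk}-Rg_{jk})-\sum_{j,k\ge1}n_jm_kP_{jk}
\]
is nonnegative. Expanding, with all sums now over $\{1,2,3\}$,
\begin{align}
\Lambda={}&(1-nm)e_{00}+(1-m)\sum_jn_je_{j0}+(1-n)\sum_km_ke_{0k}-(R-nm)g_{00}\nonumber\\
&+(m-R)\sum_jn_jg_{j0}+(n-R)\sum_km_kg_{0k}+(1-R)\sum_{j,k}n_jm_kg_{jk}.
\label{eq:Lambda}
\end{align}
The second line is at least $\zeta\sum_{j,k}g_{jk}$. By Lemma~\ref{lem:H} with $h_1=h_2=h_3=1$, this is at least $\zeta(3g_{00}-U-V)$. Setting $w_j=n_j(1-m)-\zeta$ and $w_k'=m_k(1-n)-\zeta$, and using \eqref{eq:R}, we get
\begin{equation}
\Lambda\ge(1-nm)e_{00}+\sum_jw_je_{j0}+\sum_kw_k'e_{0k}-(w_3+w_3')g_{00}.
\label{eq:Lambda2}
\end{equation}
By exchanging the pairs we may assume $w_3\le w_3'$. We need three further properties of these weights.
\begin{enumerate}
\item $w_3\ge0$. From \eqref{eq:R} and $R\le n$ we have $\beta\le n(1-m)$. Also $1-R\le1-nm-\beta=(1-n)(1-m_3)+n(1-m)$. Hence
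\[
(1-R)m_3\le\beta(1-m_3)+n(1-m)m_3\le n(1-m)\le1-m,
\]
which gives $\zeta\le\alpha$.
\item $w_3'\le w_1+w_2$. Indeed, $w_1+w_2+w_3=n-nm-3\zeta\ge R-nm-3\zeta=w_3+w_3'$.
\item $w_3+w_3'\le\alpha+\beta\le\frac13(n+m-2nm)\le\frac13(1-nm)$.
\end{enumerate}
Consider the affine function $\varphi(z)=\sum_jw_je_{j0}+zV-(w_3+z)\Gamma$. Since $w_1\ge w_2\ge w_3\ge0$, Lemma~\ref{lem:K} gives
\begin{align*}
\varphi(w_3)&\ge w_3(U+V-2\Gamma)\ge0,\\
\varphi(w_1+w_2)&=w_3(U+2V-3\Gamma)+\sum_{j=1,2}(w_j-w_3)(e_{j0}+V-\Gamma)\ge0 .
\end{align*}
The point $w_3'$ lies between $w_3$ and $w_1+w_2$, so $\varphi(w_3')\ge0$. Substituting this and $w_k'\ge w_3'$ into \eqref{eq:Lambda2} gives
\[
\Lambda\ge\big[1-nm-2(w_3+w_3')\big]e_{00}\ge0 .
\]

\emph{Case 2: $R>\min\{n,m\}$.} By \eqref{eq:equal} we have $n\ne m$, say $n<m$. Improve the second pair by replacing $m_k$ with $\theta m_k$ for $k\ge1$. The DEJMPS odds exceed $n$ at $\theta=1$, and by \eqref{eq:equal} they are at most $n$ at $\theta=n/m$. Choose $\theta\in[n/m,1]$ at which they equal $n$. Since $n\le\theta m$, Case 1 shows that every protocol on the improved input has odds at least $n$.

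Let $\Sigma=\sum_{k\ge1}m_k(\Phi_0+\Phi_k)$, which is separable. The original second pair is proportional to $(1-m)\Phi_0+\Sigma$, and the improved one to $(1-\theta m)\Phi_0+\theta\Sigma$. The first operator equals $(1-m)/(1-\theta m)$ times the second plus a nonnegative multiple of $\Sigma$. So the original pair can be prepared from the improved one by LOCC, and the bound holds for the original input too.

\emph{General inputs.} A full-rank state can be prepared from its normal form by local filters with nonzero probability, so it obeys the same bound. For arbitrary entangled states, fix a protocol and add a small amount of white noise to each input. Both $F$ and the normal-form weights are continuous as this noise tends to zero, which proves the bound.
\end{proof}

\subsection{Fidelity--Yield Frontier}

\begin{theorem}\label{thm:front}
Take two copies of $\rho_\lambda$ with $1/2<\lambda_0<1$, and put
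\[
c=2\lambda_0-1,\qquad q=\frac{\lambda_3}{(\lambda_0+\lambda_3)(\lambda_1+\lambda_2)} .
\]
The largest fidelity of any protocol with yield $Y$ is
\[
F^\star(Y)=
\begin{cases}
F_D, & 0<Y\le Y_D,\\[4pt]
\dfrac12+\dfrac c2\Big(q+\dfrac{1-q}{Y}\Big), & Y_D\le Y\le1 .
\end{cases}
\]
In particular, $Y_D$ is the largest yield at which the fidelity $F_D$ can be reached.
\end{theorem}

\begin{proof}
We have $0\le q<1$, because $\lambda_0+\lambda_3>1/2$ and $\lambda_1+\lambda_2\ge2\lambda_3$. So the second branch is strictly decreasing. It corresponds to equality in
\begin{equation}
Y(2F-1)\le c\,[1-q(1-Y)].
\label{eq:line}
\end{equation}
Keeping one pair gives equality in \eqref{eq:line} at $Y=1$. DEJMPS also gives equality, since $Y_D(2F_D-1)=c(1-2\lambda_3)$ and $q(1-Y_D)=2\lambda_3$. A random choice between the two attains the second branch. Discarding DEJMPS outputs at random attains the first, which is optimal by Theorem~\ref{thm:fid}. It remains to prove \eqref{eq:line} for every protocol.

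Define
\[
h_1=\tfrac q2(\lambda_0\lambda_1+\lambda_2\lambda_3),\qquad
h_2=h_3=\tfrac q2(\lambda_0\lambda_2+\lambda_1\lambda_3),\qquad
\delta=q\lambda_1(\lambda_2-\lambda_3),
\]
and $h=h_1+2h_2$. Then $h_1\ge h_2\ge0$ and $h_1+h_2=\lambda_3/2$. The symmetric matrix
\[
y=(y_{jk})_{j,k=0}^3=
\begin{pmatrix}
\lambda_0-h&h_1&h_2&h_2\\
h_1&\lambda_1-h-\delta&h_2+\delta&h_2\\
h_2&h_2+\delta&\lambda_2-h-\delta&h_1\\
h_2&h_2&h_1&\lambda_3-h
\end{pmatrix}
\]
has row sums $\lambda_j$. Its diagonal satisfies $y_{33}=h_1$ and $y_{11}\ge y_{22}=h_1+(\lambda_2-\lambda_3)(1-q\lambda_1)\ge h_1$. Comparing entries,
\begin{equation}
y_{kl}\ge|h-h_k-h_l|\qquad(k,l\ge1).
\label{eq:ydom}
\end{equation}

\emph{Step 1: accepted outcomes.} For $j,k\ge1$ let $\pi_{jk}=cy_{jk}+\lambda_j\lambda_k\ge0$. The row sums are $\sum_{k\ge1}\pi_{jk}=\lambda_0\lambda_j-ch_j$. Comparing the coefficients of each $g_{jk}$ and $e_{jk}$ gives the identity
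\begin{align*}
&c\sum_{j,k\ge0}y_{jk}(g_{jk}+e_{jk})+\sum_{j,k\ge0}\lambda_j\lambda_kd_{jk}\\
&\qquad=\sum_{j,k\ge1}\pi_{jk}P_{jk}
+2c\Big[\lambda_0e_{00}+\sum_{j\ge1}h_j(e_{j0}+e_{0j})+\sum_{k,l\ge1}y_{kl}g_{kl}-hg_{00}\Big].
\end{align*}
The right side is nonnegative by Lemmas~\ref{lem:sep} and~\ref{lem:H} and \eqref{eq:ydom}. Let $f_{jk}=1-g_{jk}-e_{jk}\ge0$ be the rejection probabilities. Using \eqref{eq:YF} and $\sum_{j,k}y_{jk}=1$, we obtain
\begin{equation}
Y(2F-1)\le c\Big(1-\sum_{j,k\ge0}y_{jk}f_{jk}\Big).
\label{eq:step1}
\end{equation}

\emph{Step 2: rejected outcomes.} We have $f_{jk}=\tr[\Omega\,(\Phi_j\otimes\Phi_k)]$, where $\Omega$ is the sum of $K^\dagger K\otimes L^\dagger L$ over rejected outcomes. Both $\Omega$ and $(I-2\Phi_l)^{\otimes2}$ have a positive partial transpose, so the trace of their product is nonnegative. For $l=0,1$ this says
\[
\omega_l^Tf\,\omega_l\ge0,\qquad \omega_0=(-1,1,1,1)^T,\quad\omega_1=(1,-1,1,1)^T .
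\]
Put $b_0=\frac q4(\lambda_0-\lambda_3)(\lambda_1+\lambda_2)\ge0$ and $b_1=\frac q4(\lambda_0+\lambda_3)(\lambda_1-\lambda_2)\ge0$. Then
\[
b_0+b_1=\tfrac q2(\lambda_0\lambda_1-\lambda_2\lambda_3),\qquad b_0-b_1=\tfrac q2(\lambda_0\lambda_2-\lambda_1\lambda_3).
\]
Let $C=y-q\lambda\lambda^T-b_0\omega_0\omega_0^T-b_1\omega_1\omega_1^T$. By substitution, its off-diagonal entries vanish except for $C_{03}=C_{30}=q\lambda_0(\lambda_2-\lambda_3)$. Its diagonal entries are
\begin{align*}
C_{33}&=q\lambda_3(\lambda_2-\lambda_3),&
C_{22}&=C_{33}+(\lambda_2-\lambda_3)[1-q(1-\lambda_0)],\\
C_{00}&=C_{33}+(\lambda_0-\lambda_3)[1-q(\lambda_0+\lambda_3)],&
C_{11}&=C_{22}+(\lambda_1-\lambda_2)[1-q(\lambda_1+\lambda_2)].
\end{align*}
All entries of $C$ are nonnegative. Hence
\[
\sum_{j,k}y_{jk}f_{jk}\ge q\sum_{j,k}\lambda_j\lambda_kf_{jk}=q(1-Y).
\]
Together with \eqref{eq:step1}, this proves \eqref{eq:line}.
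\end{proof}

\subsection{Net Fidelity Gain and Yield under Damping and Dephasing}

Let each photon of $\Phi_0$ undergo amplitude damping, with Kraus operators $\mathrm{diag}(1,\sqrt{1-\gamma})$ and $\sqrt\gamma\ket0\bra1$, where $0\le\gamma<1$. Dephasing multiplies the coherence of the pair by a factor $\kappa\in[0,1]$. Phase damping of strength $p$ on each photon gives $\kappa=1-p$, and phase flips of probability $p$ give $\kappa=(1-2p)^2$. In the computational basis the noisy pair is
\begin{equation}
\rho=\frac12
\begin{pmatrix}
1+\gamma^2&0&0&\kappa(1-\gamma)\\
0&\gamma(1-\gamma)&0&0\\
0&0&\gamma(1-\gamma)&0\\
\kappa(1-\gamma)&0&0&(1-\gamma)^2
\end{pmatrix},
\qquad
F_{\rm noisy}=\frac{1+(1-\gamma)(\kappa-\gamma)}2 .
\label{eq:state}
\end{equation}
The text of \cite{Skarlatos2025} does not list its Kraus operators, so we compare with the exact DEJMPS value for \eqref{eq:state} and not with the sampled values reported there. Define
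\[
\eta=\sqrt{1+\gamma^2},\qquad
\mathcal F(z)=\frac12+(\kappa-\gamma)\max\left\{\frac{\kappa+\gamma}{2(z^2+\gamma^2)},\ \frac{z}{(z+\gamma)^2+\kappa^2}\right\}.
\]

\begin{theorem}\label{thm:noise}
Take two copies of \eqref{eq:state}. If $\kappa\le\gamma$, the optimal fidelity is $1/2$. If $\kappa>\gamma$, the following hold.
\begin{enumerate}
\item[(a)] The optimal fidelity is $F^\star=\mathcal F(\eta)$, and it is attained. The largest net gain is therefore $\Delta F^\star=\mathcal F(\eta)-F_{\rm noisy}$.
\item[(b)] Plain DEJMPS has fidelity $\mathcal F(\bar\eta)$, where $\bar\eta=1+\gamma^2/(1-\gamma)$. This is strictly smaller than $F^\star$ when $\gamma>0$.
\item[(c)] In the damping-dominated region $\kappa>\eta-\gamma$, the optimal fidelity and the largest yield at which it can be reached are
\[
F^\star=\frac{1+\gamma^2+\kappa^2}{2(1+2\gamma^2)},\qquad
Y^\star=\frac{(1-\gamma)^2(1+2\gamma^2)(1-\gamma+\gamma^2)}{1+\gamma^2}.
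\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t=(1-\gamma)/\eta\le1$. Applying the filter $D=\mathrm{diag}(\sqrt t,1)$ to both photons turns $\rho$ into
\begin{equation}
\frac{(1-\gamma)^2}{2\eta}\big[(\eta+\kappa)\Phi_0+\gamma\Phi_1+\gamma\Phi_2+(\eta-\kappa)\Phi_3\big].
\label{eq:normal}
\end{equation}
This operator, and hence $\rho$, is separable exactly when $\kappa\le\gamma$. Assume from now on that $\kappa>\gamma$.

(a) The two options in $\mathcal F(\eta)$ are the values of $F_D$ for \eqref{eq:normal} with $\eta-\kappa$ and with $\gamma$ in the last position. Both can be attained. By Theorem~\ref{thm:fid}, the one with the smallest weight in that position is optimal over all protocols.

(b) The diagonal of $\rho$ in the Bell basis is proportional to $(\bar\eta+\kappa,\gamma,\gamma,\bar\eta-\kappa)$, which gives $\mathcal F(\bar\eta)$ in the same way. Both options in $\mathcal F(z)$ decrease strictly for $z\ge\sqrt{\gamma^2+\kappa^2}$. For $\gamma>0$ we have $\bar\eta>\eta\ge\sqrt{\gamma^2+\kappa^2}$, and the claim follows.

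(c) Here $0<\eta-\kappa<\gamma$. The weights in \eqref{eq:normal} are thus already ordered, and (a) gives the stated $F^\star$.

To reach $Y^\star$, apply the CNOTs and measurements directly to $\rho\otimes\rho$. Outcome $11$, the one selected in \cite{BDSW1996,Campbell2008}, leaves
\[
\tfrac14(1-\gamma)^2\big[(\eta^2+\kappa^2)\Phi_0+\gamma^2\Phi_1+\gamma^2\Phi_2+(\eta^2-\kappa^2)\Phi_3\big].
\]
Outcome $00$ leaves the entrywise square of $\rho$. The filter $\mathrm{diag}(t,1)$ on both photons turns this into $t^2$ times the displayed operator. Both branches have fidelity $F^\star$, and their total probability is $\frac12(1-\gamma)^2(\eta^2+\gamma^2)(1+t^2)=Y^\star$.

For the converse, take any protocol with fidelity $F^\star$. Write a nonzero accepted Kraus operator as $K(D\otimes D)\otimes L(D\otimes D)$, so that $K\otimes L$ acts on two copies of \eqref{eq:normal}. No such operator exceeds $F^\star$, so each attains it and has $\Lambda=0$ in the proof of Theorem~\ref{thm:fid}. Here $m_j=n_j$, $n_1=n_2>n_3>0$ and $R<n$. Equality in that proof then forces
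\[
e_{00}=0,\qquad e_{j0}=e_{0j}=g_{j0}=g_{0j}=0\quad(j=1,2),
\]
because each of these terms was dropped with a positive coefficient. Also $g_{00}>0$, since otherwise \eqref{eq:Lambda} would force all $g_{jk}$ to vanish. By \eqref{eq:amp}, $KL^T$ is a nonzero multiple of $I$, and
\[
K(\sigma_j\otimes I)L^T=K(I\otimes\sigma_j)L^T=0\qquad(j=1,2).
\]

These four Pauli operators all map the two-dimensional range of $L^T$ onto $\ker K$. That range is therefore invariant under $\sigma_3\otimes I$, $I\otimes\sigma_3$ and $\sigma_1\otimes\sigma_1$. It must be the even or the odd parity subspace, and $\ker K$ is the other one. Hence $K=GW^T$ and $L^T\propto WG^{-1}$, where $G$ is invertible and $W$ has columns $\ket{00},\ket{11}$ or $\ket{01},\ket{10}$.

The operator $W^T\otimes W^T$ is a DEJMPS branch. Its output is Bell-diagonal, of full rank and of fidelity $F^\star$. The factor $G$ replaces the coefficient matrix $\sigma_j$ of each Bell state by $G\sigma_jG^{-1}$. This fixes $\ket{\Phi_0}$ and keeps the other three vectors orthogonal to it. For $j\ge1$ the matrix $G\sigma_jG^{-1}$ has eigenvalues $\pm1$, so $\|G\sigma_jG^{-1}\|_2\ge\|\sigma_j\|_2$, with equality only if it is Hermitian. The fidelity therefore stays at $F^\star$ only if $G^\dagger G$ commutes with every $\sigma_j$, that is, only if $G$ is a multiple of a unitary.

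It follows that the acceptance operator of the protocol has the form
\[
c_1\,E_1\otimes E_1+c_0\,E_0\otimes E_0,\qquad
E_1=\ket{01}\bra{01}+\ket{10}\bra{10},\quad E_0=t^2\ket{00}\bra{00}+\ket{11}\bra{11},
\]
where the two tensor factors belong to Alice and Bob. It is bounded by the identity, so $c_0,c_1\le1$. The protocol constructed above has $c_0=c_1=1$, and hence $Y\le Y^\star$.
\end{proof}

Table~\ref{tab:values} evaluates these formulas at four points of the range studied in \cite{Skarlatos2025}. Outside the region of part (c), filtering followed by DEJMPS reaches $F^\star$ with yield $(1-\gamma)^4[(\eta+\gamma)^2+\kappa^2]/(2\eta^2)$, by \eqref{eq:normal} and \eqref{eq:dejmps}. We do not claim that this yield is optimal.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$(\gamma,p)$ & $F_{\rm noisy}$ & plain DEJMPS & optimum $F^\star$ & largest yield at $F^\star$\\
\midrule
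$(0.1,\,0.05)$ & 0.8825 & 0.9323 & 0.9375 & $0.744$\\
$(0.2,\,0)$ & 0.8200 & 0.9201 & 0.9444 & $0.558$\\
$(0.2,\,0.1)$ & 0.7800 & 0.8370 & 0.8565 & $0.558$\\
$(0.2,\,0.2)$ & 0.7400 & 0.7860 & 0.7875 & $\ge0.419$\\
\bottomrule
\end{tabular}
\caption{Rounded values of the closed-form expressions for $\kappa=1-p$.}
\label{tab:values}
\end{table}

\subsection{Discussion of Trade-offs}

For two copies of a Bell-diagonal state, DEJMPS sits at the only corner of the frontier. Accepting a yield below $Y_D$ brings no further fidelity, and at $Y=1$ no protocol improves on the input. Under damping the state is no longer Bell-diagonal, and a filter can exchange some yield for fidelity. Theorem~\ref{thm:noise} gives the exact limit of this exchange. Since the filter only attenuates one polarization, the optimal protocol needs no entangling gates beyond those of DEJMPS.

The PPT relaxation of \cite{Rozpedek2018} cannot give these bounds at full rank. To see the size of the gap, consider a branch with Choi operator proportional to $\Phi_0^{\otimes3}+\frac13(I-\Phi_0)^{\otimes3}$; optimal PPT purification branches are studied in \cite{Zang2026b}. The partial transpose of this operator has eigenvalues $[(-1)^k+3^{k-1}]/8\ge0$ for $k=0,\dots,3$. On $\rho_\lambda^{\otimes2}$ the branch has error odds $n^2$, which by \eqref{eq:R} is below $R$ whenever $\lambda_3>0$. For Werner pairs of infidelity $\varepsilon$, the PPT bound thus allows an output infidelity $\varepsilon^2+O(\varepsilon^3)$. Theorem~\ref{thm:fid} shows that the true minimum is $\frac23\varepsilon+O(\varepsilon^2)$.

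\section{Discussion and Future Work}

Theorem~\ref{thm:fid} determines the best fidelity of two-to-one purification for all entangled qubit pairs, and Theorem~\ref{thm:front} removes the rank restriction from the optimality theorem of \cite{Rozpedek2018}. The inputs in Theorem~\ref{thm:fid} may differ, so it also bounds each step of entanglement pumping and covers pairs that have waited in memory for different times. All the results concern a single step on two pairs. They do not imply that iterating DEJMPS is optimal when more pairs are available.

\medskip

\noindent\textbf{Future work} could address:
\begin{itemize}
  \item The full fidelity--yield frontier for states that are not Bell-diagonal, including the optimal yield at $F^\star$ when dephasing dominates.
  \item The frontier for two different Bell-diagonal inputs.
  \item Analogues of Lemmas~\ref{lem:H} and~\ref{lem:K} for three or more pairs.
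\end{itemize}

\section{Data Availability}

No simulations or experiments were performed. The entries of Table~\ref{tab:values} follow by substitution into the formulas above.

\end{document}
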